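\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{crl}[subsection]{Corollary}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{lmm2}[subsubsection]{Lemma}
\newtheorem{prp2}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\SP}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ZZ}{\mathbf{Z}}
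\newcommand{\FF}{\mathbf{F}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{On the $p$-dimension of the fraction field of a henselian pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a prime number $p$. For a field $k$ of characteristic different from $p$, we write $\dim_p(k)$ or $\cd_p(k)$ for the $p$-cohomological dimension of its absolute Galois group \cite{Ser}. For a field $k$ of characteristic $p$, let $r(k)\in\mathbf N\cup\{\infty\}$ be its \emph{$p$-rank}, the dimension of $\Omega^1_k$, and put $\HH^{i+1}_p(k)=\HH^1_{\text{\'et}}(k,\Omega^i_{k,\log})$.

\begin{dfn}[K. Katô, \cite{Kat}]
In characteristic $p$, the \emph{$p$-dimension} $\dim_p(k)$ is the infimum of the integers $n\ge r(k)$ such that $\HH^{n+1}_p$ vanishes on all finite extensions of $k$.
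\end{dfn}

Thus $r(k)\le\dim_p(k)\le r(k)+1$. Let $A$ be an \emph{excellent} henselian \emph{local} domain with fraction field $K$ and residue field $k$ of characteristic $p$. O.~Gabber and F.~Orgogozo \cite{GO} proved Katô's conjecture that
\begin{equation}\label{GO}
\dim_p(K)=\dim(A)+\dim_p(k).
\end{equation}
When $K$ is not of characteristic $p$, we compute $\dim_p(K)$ without assuming that $A$ is either excellent or local.

\begin{thm}\label{main}
Let $A$ be a noetherian domain with fraction field $K$. Let $Y$ be a closed subset of $X=\SP(A)$ containing $V(p)$, such that the pair $(X,Y)$ is henselian. If $p=2$, assume that no residue field of $Y$ is formally real. Then
$$
\dim_p(K)=\sup_{y\in Y}\big(\dim(A_y)+\dim_p\kappa(y)\big).
$$
If $Y=V(\pi)$ with $\pi\neq0$, then
\begin{equation}\label{divisor}
\cd_p(K)=1+\max_{\pp}\,\dim_p\kappa(\pp),
\end{equation}
where $\pp$ runs through the minimal primes of $\pi A$.
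\end{thm}

The main case is $\pi=p$: \emph{formula \eqref{divisor} holds for every noetherian domain of characteristic zero that is henselian along $p$.} Other choices of $Y$ are also useful. For $p$ odd, the theorem gives $\cd_p(\Frac R[[t]])=1+\cd_p(\Frac R)$ for any noetherian domain $R$ in which $p$ is invertible. Together with \eqref{GO} for $\FF_p[[t_1,\dots,t_n]]$, it gives $\cd_p(\Frac\ZZ[[t_1,\dots,t_n]])=n+2$: take $Y=V(p)\cup V(t_1,\dots,t_n)$.

For local rings, the theorem shows what excellence is needed for in \eqref{GO}. Put
$$
\rho(A)=\max_\pp\big(\operatorname{ht}(\pp)+r(\kappa(\pp))\big),
$$
the maximum being taken over the minimal primes of $pA$.

\begin{crl}\label{local}
Let $A$ be a noetherian henselian local domain with fraction field $K$ and residue field $k$ of characteristic $p$.
\begin{enumerate}
\item One has $\max\big(\rho(A),\,\dim(A)+\dim_p(k)\big)\le\dim_p(K)\le\rho(A)+1$. The first inequality is an equality if $\dim(A/pA)\le1$.
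\item If $A/pA$ is excellent, then \eqref{GO} holds.
\item Suppose that $A$ is universally catenary and that $\dim_p(k)=r(k)<\infty$ (for instance, $k$ algebraically closed). Then \eqref{GO} holds if and only if $A/pA$ is excellent.
\item Every $N\in\{2,3,\dots,\infty\}$ equals $\cd_p(K)$ for some such $A$ that is regular, of dimension two and characteristic zero, with $k=\overline{\FF}_p$.
\end{enumerate}
\end{crl}

Formula \eqref{divisor} for a complete discrete valuation ring is Katô's theorem \cite{Kat}, on which we rely. For a strictly local noetherian domain in which $p$ is invertible, the equality $\cd_p(K)=\dim(A)$ is due to Gabber \cite[XVIII$_{\mathrm B}$]{ILO}; it is recovered in the course of our induction. For excellent rings henselian along $p$, A.~Mathew \cite[\S4]{Mat} deduced from \cite{GO} an upper bound in terms of $p$-ranks, which can exceed the true value by one. Related results concern affinoid algebras \cite{GZ} and non-discrete valuations of rank one \cite{ILM}. The examples in (iv) are lifts of the classical non-excellent discrete valuation rings of F.~K.~Schmidt. G.~Li \cite{Li} recently used those rings for a similar purpose in Hodge--Tate cohomology.

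One point is left open. If $K$ has characteristic $p$, then $Y=X$ and Theorem~\ref{main} is only a lower bound. We do not know whether the first inequality of \ref{local}\,(i) is always an equality. By \eqref{divisor}, this is now purely a question about non-excellent rings of characteristic $p$ and dimension at least two.

Here is the idea of the proof. In \cite{GO}, Popescu's theorem shows that the cohomology of $K$ injects into that of the fraction field of the completion; this requires excellence. We pass instead to cohomology with supports in a point of $Y$, which is unchanged by completion. It becomes the compactly supported cohomology of an open polydisc. We prove a Lefschetz theorem there: a class of large degree is killed by allowing poles along finitely many hypersurfaces $f=0$. The proof fibres the polydisc in discs, which is an analytic counterpart of Gabber's algebraization in one variable, and uses Runge approximation. The essential observation is that killing a given class is an \emph{open} condition on the functions $f$. They can therefore be taken in the ring before completion, and poles along them make no difference at its generic point.

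After some preliminaries (\S\ref{reminders}) and the lower bound (\S\ref{lower}), we prove the Lefschetz theorem in \S\ref{polydisc} and the upper bound in \S\ref{upper}. Corollary~\ref{local} is proved in \S\ref{localsection}. The appendix (\S\ref{appendix}) contains the statement on curves used in \S\ref{polydisc}.

\section{$p$-dimension: reminders and complements}\label{reminders}

Only Lemma~\ref{known} is needed for Theorem~\ref{main}. The other two lemmas serve in \S\ref{localsection}.

\subsection{Finite extensions and discrete valuations}

\begin{lmm2}\label{known}
Let $L$ be a field.
\begin{enumerate}
\item If $L'/L$ is finite, then $\dim_p(L')=\dim_p(L)$, unless $p=2$ and $L$ is formally real.
\item If $L$ is discretely valued, with completion $\widehat L$ and residue field $\kappa$, then
$$\dim_p(L)\ge\dim_p(\widehat L)=1+\dim_p(\kappa).$$
\end{enumerate}
\end{lmm2}

For (i), see \cite[II, \S4.1]{Ser} and, in characteristic $p$, \cite[\S2.2]{GO}. The equality in (ii) is Katô's theorem if $\kappa$ has characteristic $p$, and is classical otherwise \cite[II, \S4.3]{Ser}. The inequality holds in characteristic different from $p$ because the Galois group of $\widehat L$ is a closed subgroup of that of $L$. In characteristic $p$ it is the lemma of \cite[\S3.3]{GO}, which has no excellence hypothesis.

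\subsection{$p$-rank}

\begin{lmm2}\label{Ffinite}
Let $R$ be a universally catenary noetherian local domain of characteristic $p$, with fraction field $L$ and residue field $k$. If $r(L)\le\dim(R)+r(k)<\infty$, then the Frobenius endomorphism $\Fr$ of $R$ is finite.
\end{lmm2}

\begin{proof}
The $\widehat R$-module $\Fr_*\widehat R$ is finite, so the map
$$\theta:(\Fr_*R)\otimes_R\widehat R\to\Fr_*\widehat R$$
is surjective by Nakayama's lemma. Let $z$ be a prime of $\widehat R$ over the generic point of $\SP(R)$, and let $(S,\mathfrak n)$ be its local ring. Cohen's structure theorem gives $r(\kappa(z))=\dim(\widehat R/z)+r(k)$. Since $\widehat R$ is equidimensional \cite[Theorem 31.7]{CRT}, we get $r(L)\le\dim(S)+r(\kappa(z))$.

The source of $\theta_z$ is free of rank $p^{r(L)}$. The minimal number of generators of its target is $p^{r(\kappa(z))}\operatorname{length}(S/\mathfrak n^{[p]})$. By \cite{Ku1}, this length is at least $p^{\dim S}$, and equality forces $S$ to be regular and $\Fr_*S$ to be flat. Hence $\theta_z$ is a surjection between free modules of the same rank. So $\theta\otimes_RL$ is bijective. The source of $\theta$ has no $R$-torsion, so $\theta$ is bijective, and $\Fr_*R$ is finite by faithfully flat descent.
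\end{proof}

Recall that a noetherian $\FF_p$-algebra with finite Frobenius is excellent \cite{Ku2}.

\subsection{Rings of dimension one}

\begin{lmm2}\label{dimone}
Let $R$ be a noetherian henselian local domain of dimension one and characteristic $p$, with fraction field $L$ and residue field $k$. Then $\dim_p(L)=\max\big(r(L),1+\dim_p(k)\big)$.
\end{lmm2}

\begin{proof}
By the Krull--Akizuki theorem, the integral closure $V$ of $R$ in a finite extension $L'$ of $L$ is a henselian discrete valuation ring whose residue field is finite over $k$. Lemma~\ref{known} thus gives the inequality $\ge$, and we may assume that $n=r(L)$ and $r(k)$ are finite. If $n\le1+r(k)$, then $R$ is excellent by \ref{Ffinite} (it is Cohen--Macaulay, hence universally catenary), and \eqref{GO} applies.

Suppose $n>1+r(k)$. The group $\HH_p^{n+1}(L')$ is the cokernel of $1-C$ on the line $\Omega^n_{L'}$, where $C$ is the Cartier operator. Let $L_0$ be generated over $L'^p$ by a uniformizer and lifts of a $p$-basis of the residue field. It is dense in $L'$, and $[L_0:L'^p]<p^n=[L':L'^p]$.

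For $0\ne\omega\in\Omega^n_{L'}$, the map $\lambda(a)=(C(a\omega)/\omega)^p$ is a nonzero $L'^p$-linear form on $L'$. Every linear form is $a\mapsto\lambda(ca)$ for some $c\in L'$, so $\lambda$ vanishes on $cL_0$ for some $c\neq0$. The fibres of $\lambda$ are therefore dense, and there is $\varepsilon\in\MM_V$ with $C(\varepsilon\omega)=\omega$. Hensel's lemma provides $y\in V$ with $\varepsilon y^p-y=1$. Then $(1-C)(y^p\varepsilon\omega)=\omega$. Thus $\dim_p(L)=n$.
\end{proof}

\section{Lower bound for $\dim_p(K)$}\label{lower}

The argument is that of \cite[\S3]{GO}, with the Krull--Akizuki theorem in place of finiteness of normalization.

\begin{prp}\label{lowerbound}
Let $A$ be a noetherian domain and $y\in\SP(A)$. If $p=2$, assume that $\kappa(y)$ is not formally real. For every finite extension $L$ of $\Frac A$,
$$\dim_p(L)\ge\dim(A_y)+\dim_p\kappa(y).$$
\end{prp}

\begin{proof}
Use induction on $h=\dim(A_y)$; the case $h=0$ is \ref{known}\,(i). If $h>0$, choose a prime $\qq\subset y$ of height one with $\dim(A/\qq)_y=h-1$. By Krull--Akizuki, $L$ has a discrete valuation whose residue field is a finite extension of $\kappa(\qq)$. Apply \ref{known}\,(ii) and the induction hypothesis for $A/\qq$.
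\end{proof}

\subsection{}
This proves the inequality $\ge$ in the first formula of Theorem~\ref{main}. It also shows that the first formula implies \eqref{divisor}. Indeed, for $y\in V(\pi)$ there is a minimal prime $\pp$ of $\pi A$ with $\dim(A/\pp)_y=\dim(A_y)-1$. The proposition for $A/\pp$ gives
$$\dim(A_y)+\dim_p\kappa(y)\le1+\dim_p\kappa(\pp),$$
and $\dim(A_\pp)=1$.

\section{Upper bound for $\dim_p(K)$: a Lefschetz theorem on the polydisc}\label{polydisc}

From now on $\Lambda=\ZZ/p$, and sheaves are étale sheaves of $\Lambda$-modules. Let $\OO$ be a complete discrete valuation ring with uniformizer $\varpi$ and fraction field $E$ of characteristic different from $p$. Put
$$c=\cd_p(E),\qquad P=\OO[[t_1,\dots,t_n]].$$
Let $\DD^n$ be the Berkovich open unit polydisc over $E$. A complex on $\SP(P[1/\varpi])$ and its inverse image on $\DD^n$ are denoted by the same letter.

\subsection{}\label{berk}
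We use the following properties of Hausdorff analytic spaces. None of them requires $p$ to be invertible in the residue field.
\begin{enumerate}
\item $\HH^m_c$ commutes with filtered colimits of sheaves and with increasing unions of open subsets \cite[\S5.2]{Ber}.
\item For a morphism $\varphi$, one has $\RG_c\circ\RR\varphi_!=\RG_c$ and the projection formula. The stalk of $\RR\varphi_!G$ at a point $y$ is $\RG_c$ of the fibre over the completed algebraic closure of $\mathscr H(y)$ \cite[5.2.2, 5.3.1, 5.3.9]{Ber}.
\item On a curve over an algebraically closed field, $\HH_c^m$ of any sheaf vanishes for $m>2$ \cite[5.3.8]{Ber}.
\end{enumerate}

\subsection{Adding poles}\label{poles}
Consider a scheme or an analytic space on which $p$ is invertible. For a closed subset $T$, let $\Lambda_T$ be the constant sheaf on $T$ extended by zero, and put $G_T=G\otimes\Lambda_T$. Let $f$ be a global function. Its Kummer class on the complement of $V(f)$ has a boundary in $\HH^2_{V(f)}(\mu_p)$, that is, a morphism
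$$\gamma_f:\Lambda_{V(f)}(-1)[-2]\to\Lambda .$$
Let $\CC_f$ be a cone of $\gamma_f$. For a family $S$ of functions, let $\CC_S$ be a cone of
$$\sum_{f\in S}\gamma_f:\ \bigoplus_{f\in S}\Lambda_{V(f)}(-1)[-2]\to\Lambda.$$
These complexes receive a map from $\Lambda$, and their formation commutes with arbitrary inverse images. Put
$$G\langle f_1,\dots,f_s\rangle=G\otimes\CC_{f_1}\otimes\dots\otimes\CC_{f_s}.$$
A cohomology class of $G$ \emph{dies} in such a complex if its image there is zero.

A class in $\HH^m_c(\DD^n,G)$ that dies in $G\otimes\CC_S$ is a finite sum of classes in the images of the $\gamma_f$, by \ref{berk}\,(i). Hence it dies in $G\langle f_1,\dots,f_s\rangle$ for suitable $f_1,\dots,f_s\in S$.

\begin{lmm}\label{open}
Let $G\in D^b(\DD^n,\Lambda)$ and $\alpha\in\HH^m_c(\DD^n,G)$. The set of $f\in P$ such that $\alpha$ dies in $G\langle f\rangle$ is open for the $\MM_P$-adic topology.
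\end{lmm}

\begin{proof}
Let $f$ be in this set, so that $\alpha=\gamma_f(\beta)$ with $\beta\in\HH_c^{m-2}(\DD^n,G_{V(f)}(-1))$. By \ref{berk}\,(i), $\beta$ comes from an open polydisc $\DD'$ of radius $\delta<1$. On $\DD'$, the sheaf $\Lambda_{V(f)}$ is the colimit of the $\Lambda_{\{|f|\le\varepsilon\}}$ as $\varepsilon\to0$. So $\beta$ comes from a class
$$\beta'\in\HH^{m-2}_c(\DD',G_T(-1)),\qquad T=\{|f|\le\varepsilon\}\subset\DD',$$
for some $\varepsilon>0$. Then $\alpha$ is obtained from $\beta'$ by applying the composite
\begin{equation}\label{composite}
\Lambda_T(-1)[-2]\to\Lambda_{V(f)}(-1)[-2]\xrightarrow{\gamma_f}\Lambda
\end{equation}
on $\DD'$ and extending by zero. As an element of $\HH^2_T(\DD',\mu_p)$, this composite is the boundary of the Kummer class of $f$ on $\DD'-T$.

The elements of $\MM_P^e$ are bounded on $\DD'$ by $\max(\delta,|\varpi|)^e$. So if $e$ is large and $f'\equiv f \bmod\MM_P^e$, then $|f'/f-1|\le|p|^2/2$ on $\DD'-T$. There, $f'$ has no zero and $f'/f$ is a $p$-th power, by the binomial series. Thus \eqref{composite} is the same morphism for $f$ and for $f'$, and $\alpha$ lies in the image of $\gamma_{f'}$.
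\end{proof}

\subsection{}
Let $W$ be a closed subset of $\SP(P)$ of dimension $w+1$, with no component contained in $V(\varpi)$. We call $W$ \emph{well placed} if
$$W\cap V(\varpi)\cap V(t_j,\ j\in J)$$
is reduced to the closed point for every $J\subset[1,n]$ with $|J|\ge w$. The empty set is also called well placed.

\begin{prp}\label{lefschetz}
Let $N$ be an integer and $G\in D^b(\DD^n,\Lambda)$. Suppose that each $\mathscr H^q(G)$ is supported on the inverse image of a well placed closed subset $W_q$ of dimension at most $N-q$. If $m\ge N+c$, every class in $\HH^m_c(\DD^n,G)$ dies in $G\langle f_1,\dots,f_s\rangle$ for some $f_1,\dots,f_s\in P$.
\end{prp}

The proof occupies the rest of this section. We take $W_q$ empty when $\mathscr H^q(G)=0$.

\subsubsection{Choice of the divisors}
Consider the triples $\tau=(i,g,e)$ with $1\le i\le n$, $g\in\OO[t_1,\dots,t_i]$, and $e$ an integer greater than $\max(1,\deg_{t_i}g)$. Well-order them so that every proper initial segment has cardinality smaller than that of $\OO$, which is uncountable. By transfinite induction, choose $\lambda_\tau\in\OO$ so that
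$$f_\tau=t_i^e+\varpi g+\varpi^e\lambda_\tau$$
vanishes at no generic point of any of the sets
$$\big(W_q\cap V(f_{\tau_1},\dots,f_{\tau_s})\big)-V(\varpi),\qquad s\ge0,\quad\tau_1,\dots,\tau_s<\tau.$$
This is possible: there are fewer than $\operatorname{card}(\OO)$ such points, and each excludes at most one value of $\lambda_\tau$.

For distinct $\tau_1,\dots,\tau_s$, the components of $W_q\cap V(f_{\tau_1},\dots,f_{\tau_s})$ not contained in $V(\varpi)$ then have dimension at most $\dim(W_q)-s$. They also have dimension at least one. Hence
\begin{equation}\label{empty}
W_q\cap V(f_{\tau_1},\dots,f_{\tau_s})\subset V(\varpi)\quad\text{if }s\ge\dim(W_q).
\end{equation}
Let $S_i$ be the family of the $f_\tau$ with first index $i$. Its members are monic in $t_i$ and congruent modulo $\varpi$ to a power of $t_i$. Put
$$\TT_i=\CC_{S_1}\otimes\dots\otimes\CC_{S_i},\qquad\TT_0=\Lambda.$$
This is a complex on $\DD^i$, which we also pull back to $\DD^n$.

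\begin{lmm2}\label{full}
For every sheaf $F$ on $\DD^i$, one has $\HH^m_c(\DD^i,F\otimes\TT_i)=0$ for $m>i+c$.
\end{lmm2}

\begin{proof}
For $i=0$ this is the definition of $c$. Let $i>0$, and let $\varphi:\DD^i\to\DD^{i-1}$ forget $t_i$. By induction and the projection formula, it suffices to show that $\RR\varphi_!(F\otimes\CC_{S_i})$ lies in degrees $\le1$.

Let $y\in\DD^{i-1}$, let $C$ be the completed algebraic closure of $\mathscr H(y)$, and let $\DD_C$ be the geometric fibre. Each $f\in S_i$ has finitely many zeros on $\DD_C$. Therefore $\HH^m_c(\DD_C,F\otimes\CC_{S_i})$ is zero for $m>2$, and for $m=2$ it is the cokernel of
$$\bigoplus_{f\in S_i}\ \bigoplus_{f(y,a)=0}F_a(-1)\to\HH^2_c(\DD_C,F).$$
By Proposition~\ref{runge}, this map is surjective provided that the \emph{simple} zeros of the members of $S_i$ are dense in $\DD_C(C)$.

The field $E(t_1(y),\dots,t_{i-1}(y))$ is dense in $\mathscr H(y)$, so its separable closure is dense in $C$. Let $a$ belong to this separable closure, with $|a|<1$. Clearing denominators in its minimal polynomial, we find $g\in\OO[t_1,\dots,t_i]$ such that $a$ is a simple zero of $g(y,t_i)$. On every sufficiently small closed disc centred at $a$, the linear term of $g(y,t_i)$ in $t_i-a$ strictly dominates the others. On such a disc, $\varpi^{-1}f_{(i,g,e)}$ tends uniformly to $g$ as $e\to\infty$. So for large $e$ it has a simple zero in that disc.
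\end{proof}

\begin{lmm2}\label{support}
Let $W$ be one of the nonempty $W_q$, of dimension $w+1$. Let $0\le i\le n$ and $J\subset[i+1,n]$ satisfy $w-|J|\le i$, and choose $f_j\in S_j$ for $j\in J$. If $F$ is a sheaf on $\DD^n$ supported over $W'=W\cap V(f_j,\ j\in J)$, then
$$\HH^m_c(\DD^n,F\otimes\TT_i)=0\quad\text{for }m>w-|J|+c.$$
\end{lmm2}

\begin{proof}
Use induction on $i$. If $|J|>w$, then $F=0$ by \eqref{empty}.

Suppose $w-|J|=i$. The set $J\cup[1,i]$ has $w$ elements, and $f_j$ is a power of $t_j$ modulo $\varpi$. As $W$ is well placed, $W'\cap V(\varpi,t_1,\dots,t_i)$ is the closed point. So $W'$ is finite over $\OO[[t_1,\dots,t_i]]$, and the support of $F$ meets each geometric fibre of the projection $\psi:\DD^n\to\DD^i$ in finitely many rational points. Thus $\RR\psi_!F$ is a sheaf. We conclude by the projection formula and Lemma~\ref{full}.

Finally, suppose $0\le w-|J|<i$. There is a distinguished triangle
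$$F\otimes\TT_{i-1}\to F\otimes\TT_i\to\bigoplus_{f\in S_i}F_{V(f)}(-1)\otimes\TT_{i-1}[-1]\to.$$
Apply the induction hypothesis with $(i-1,J)$ to the first term, and with $(i-1,J\cup\{i\})$ to each summand of the third.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lefschetz}]
Lemma~\ref{support} with $i=n$ and $J=\varnothing$ shows that $\HH^{a}_c(\DD^n,\mathscr H^q(G)\otimes\TT_n)=0$ for $a\ge N-q+c$. Filtering $G$ by its truncations, we get $\HH^m_c(\DD^n,G\otimes\TT_n)=0$ for $m\ge N+c$. It remains to apply the last remark of \ref{poles} to each of the $n$ factors of $\TT_n$ in turn.
\end{proof}

\section{Upper bound for $\dim_p(K)$: the general case}\label{upper}

\subsection{Passage to the polydisc}

\begin{lmm2}\label{comparison}
With the notation of \S\ref{polydisc}, let $U$ be the punctured spectrum of $P$ and $u:\SP(P[1/\varpi])\to U$ the inclusion. For $G\in D^b(\SP(P[1/\varpi]),\Lambda)$, there are isomorphisms
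$$\HH^m(U,u_!G)\simeq\HH^m_c(\DD^n,G),$$
functorial in $G$.
\end{lmm2}

\begin{proof}
Let $\mathscr Y$ be the adic space of analytic points of $\operatorname{Spa}(P,P)$. It is quasi-compact and quasi-separated. Huber's theorem \cite[3.5.13]{Hub} identifies, for all torsion coefficients, the nearby cycles of a noetherian scheme along a Cartier divisor with those of the analytic adic space attached to its formal completion. Apply it to the exceptional divisor of the blow-up of the closed point of $\SP(P)$. With proper base change, this gives $\RG(U,u_!G)=\RG(\mathscr Y,u_!G)$.

The open subset $\mathscr D=\{\varpi\ne0\}$ of $\mathscr Y$ is the adic space attached to $\DD^n$. For $\delta<1$, let $Z_\delta\subset\mathscr D$ be the inverse image of the closed polydisc of radius $\delta$ in $\DD^n$. The $Z_\delta$ are closed in $\mathscr Y$, and their interiors cover $\mathscr D$. So $u_!G$ is the filtered colimit of the complexes $\RR\underline\Gamma_{Z_\delta}(u_!G)$. Cohomology on $\mathscr Y$ commutes with filtered colimits \cite[2.3.13]{Hub}, whence
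$$\HH^m(\mathscr Y,u_!G)=\varinjlim_\delta\HH^m_{Z_\delta}(\mathscr D,G).$$
Berkovich cohomology agrees with that of the attached adic space \cite[8.3.5]{Hub}. Apply this to $\DD^n$ and to the complements of the closed polydiscs. As these polydiscs are cofinal among compact subsets, the colimit is $\HH^m_c(\DD^n,G)$.
\end{proof}

The next lemma is a standard approximation argument. It replaces conditions on stalks by conditions on closed supports.

\begin{lmm2}\label{approx}
Let $U$ be a noetherian scheme and $(\Sigma_q)_{q\in\ZZ}$ a family of subsets. Call $G\in D^b(U,\Lambda)$ \emph{admissible} if, for all $q$, the stalks of $\mathscr H^q(G)$ vanish outside $\Sigma_q$. Every morphism from $Q\in D^b_c(U,\Lambda)$ to an admissible complex $G$ factors through an admissible object of $D^b_c(U,\Lambda)$.
\end{lmm2}

\begin{proof}
Suppose first that $G$ is a shifted sheaf. A sheaf is the filtered union of its constructible subsheaves, and $\operatorname{Ext}^*(Q,-)$ commutes with this union \cite[IX, \S2]{SGA}. This settles that case.

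It remains to treat a triangle $G'\to G\to G''\to$ when the result is known for $G'$ and $G''$. Factor $Q\to G''$ through an admissible constructible $G''_0$, and complete to a morphism of triangles from $Q'\to Q\to G_0''$ to $G'\to G\to G''$. Factor $Q'\to G'$ through an admissible constructible $G'_0$. Then $Q\to G$ factors through the homotopy pushout $G_0$ of $Q\leftarrow Q'\to G'_0$. This is an extension of $G_0''$ by $G_0'$, so it is admissible and constructible.
\end{proof}

\subsection{A local vanishing theorem}
Let $B$ be a noetherian henselian local ring with residue field $k$ and punctured spectrum $U$, and let $\varpi\in\MM_B$. Assume one of the following:
\begin{itemize}
\item[(a)] $k$ has characteristic $\ell>0$, possibly equal to $p$, and $\varpi=\ell$;
\item[(b)] $B$ contains a field of characteristic different from $p$.
\end{itemize}
In both cases $p$ is invertible in $B[1/\varpi]$. Let $u:\SP(B[1/\varpi])\to U$ be the inclusion.

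\begin{prp2}\label{vanishing}
Let $N$ be an integer and $G\in D^b(\SP(B[1/\varpi]),\Lambda)$. Suppose that:
\begin{enumerate}
\item $q+\dim(B/y)\le N$ whenever $\mathscr H^q(G)$ has nonzero stalk at $y$;
\item the set $\Delta$ of $f\in B$ for which $G\to G\langle f\rangle$ has a retraction is $\MM_B$-adically dense.
\end{enumerate}
Then $\HH^m(U,u_!G)=0$ for $m>N+\dim_p(k)$.
\end{prp2}

\begin{proof}
By the Fujiwara--Gabber theorem \cite[6.6.4]{Fuj}, the cohomology of the punctured spectrum with torsion coefficients is unchanged by completion of $B$. Both hypotheses pass to $\widehat B$: the first because $\dim(\widehat B/z)\le\dim(B/y)$ when $z$ lies over $y$, the second because $B$ is dense in $\widehat B$ and $\CC_f$ commutes with inverse image. So assume that $B$ is complete.

Let $\alpha\in\HH^m(U,u_!G)$, viewed as a morphism $\Lambda[-m]\to u_!G$. By Lemma~\ref{approx}, it comes from a class $\alpha_0\in\HH^m(U,u_!G_0)$ through a morphism $G_0\to G$, where $G_0$ is bounded, constructible, and satisfies (i). Let $W_q$ be the closure in $\SP(B)$ of the support of $\mathscr H^q(G_0)$. Its generic points belong to that support. So $W_q$ has dimension at most $N-q$ and no component in $V(\varpi)$.

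By Cohen's theorem, $B$ is an algebra over a complete discrete valuation ring $\OO$ with residue field $k$, a uniformizer of which maps to $\varpi$. Take a Cohen ring in case (a), and $k[[T]]$ in case (b). The fraction field $E$ of $\OO$ is not of characteristic $p$, and $c=\cd_p(E)=1+\dim_p(k)$ by \ref{known}\,(ii).

Choose generators $t_1,\dots,t_n$ of $\MM_B$. By prime avoidance \cite[Exercise 16.8]{CRT}, we may modify them successively by elements of $\MM_B^2$ so that $t_i$ vanishes at no non-closed generic point of the finitely many sets
$$W_q\cap V(\varpi)\cap V(t_j,\ j\in J),\qquad J\subset[1,i-1].$$
Then $B$ is a quotient of $P=\OO[[t_1,\dots,t_n]]$, and the $W_q$ are well placed in $\SP(P)$.

Regard $G_0$ as a complex on $\SP(P[1/\varpi])$. Since $m\ge N+c$, Lemma~\ref{comparison} and Proposition~\ref{lefschetz} show that $\alpha_0$ dies in $G_0\langle f_1,\dots,f_s\rangle$ for some $f_i\in P$. The inverse image of $\Delta$ is dense in $P$. Apply Lemma~\ref{open} to each $f_i$ in turn, with the complex $G_0\otimes\bigotimes_{j\ne i}\CC_{f_j}$. In this way we arrange that every $f_i$ maps into $\Delta$.

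Now $\alpha$ dies in $G\langle f_1,\dots,f_s\rangle$. But $G\to G\langle f_1,\dots,f_s\rangle$ has a retraction, obtained by removing one factor at a time. Hence $\alpha=0$.
\end{proof}

\subsection{End of the proof}
Let $A,K,X,Y$ be as in Theorem~\ref{main}; the condition for $p=2$ is not needed here. Put
$$\sigma=\sup_{y\in Y}\big(\dim(A_y)+\dim_p\kappa(y)\big).$$
We prove that $\dim_p(K)\le\sigma$. We may assume that $\sigma$ is finite. Then $\dim(A)$ is finite, since $Y$ contains all closed points, and we use induction on $\dim(A)$. If $Y=X$, there is nothing to prove.

\subsubsection{Reduction to a divisor}
Otherwise choose $\pi\ne0$ vanishing on $Y$. The pair $(X,V(\pi))$ is henselian, and $p$ is invertible in $A[1/\pi]$. For $x\in V(\pi)$, apply the induction hypothesis to $A/x$ and $Y\cap V(x)$. As $\dim(A_x)+\dim(A/x)_y\le\dim(A_y)$, we obtain $\dim(A_x)+\dim_p\kappa(x)\le\sigma$. We may therefore assume that $Y=V(\pi)$.

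\subsubsection{The complex}
Let $M$ be a sheaf on $\SP(K)$. Let $\eta:\SP(K)\to X-Y$ and $j:X-Y\to X$ be the inclusions, and put $G=\RR\eta_*M$ and $F=j_!G$.

For $y\in X-Y$, the stalk of $\mathscr H^q(G)$ at $y$ is $\HH^q(K\otimes_AA_y^{\mathrm{sh}},M)$. The ring $K\otimes_AA_y^{\mathrm{sh}}$ is the product of the fraction fields of the irreducible components of $A_y^{\mathrm{sh}}$. These components are strictly local, $p$ is invertible on them, and their dimension is at most $\dim(A_y)<\dim(A)$. The induction hypothesis, applied with the closed point as closed subset, gives
\begin{equation}\label{stalks}
\mathscr H^q(G)_{\bar y}=0\quad\text{for }q>\dim(A_y).
\end{equation}
In particular $G$ is bounded.

For $0\neq f\in A$, the morphism $G\to G\langle f\rangle$ is an isomorphism at the generic point. The adjunction morphism $G\langle f\rangle\to\RR\eta_*\eta^*(G\langle f\rangle)=G$ is thus a retraction. The same argument applies over a local ring $A_x$, for $0\ne f\in A_x$.

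\subsubsection{Cohomology with supports}
By the affine analogue of proper base change \cite{Gab}, we have $\RG(X,F)=\RG(Y,F|_Y)=0$. Hence
$$\HH^m(K,M)=\HH^m(X-Y,F)=\HH^{m+1}_Y(X,F).$$
Fix $m>\sigma$. It suffices to show that $\HH^{m+1}_x(\SP(A_x),F)=0$ for all $x\in Y$. Indeed, a class supported in a nonempty closed subset $Z\subset Y$ then vanishes near a generic point of $Z$. So it comes from a smaller closed subset, and noetherian induction applies.

Fix $x\in Y$. Let $B$ be the henselization of $A_x$, let $U$ be its punctured spectrum, and put $N=\dim(B)$. By excision, and because $\RG(\SP(B),F)=0$,
$$\HH^{m+1}_x(\SP(A_x),F)=\HH^m(U,F).$$
We have $m>N+\dim_p\kappa(x)$. Henselization preserves heights, so \eqref{stalks} shows that $F|_U$ satisfies the condition on stalks in \ref{vanishing}\,(i). The nonzero elements of $A_x$ are dense in $B$. Their retractions persist under inverse image and extension by zero, which provides \ref{vanishing}\,(ii) in each of the applications below.

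If $\kappa(x)$ has characteristic zero, case (b) of Proposition~\ref{vanishing}, with $\varpi=\pi$, gives $\HH^m(U,F)=0$. If $\kappa(x)$ has characteristic $\ell>0$, let $v:\SP(B[1/\ell])\to U$ be the inclusion, and consider the triangle
$$v_!v^*F\to F\to F_{V(\ell)}\to.$$
The group $\HH^m$ of the first term vanishes by case (a). If $\ell=p$, the third term is zero, because $V(p)\subset Y$. If $\ell\ne p$, its $\HH^m$ vanishes by case (b), applied to $B/\ell B$ with $\varpi=\pi$. So $\HH^m(U,F)=0$ in all cases, and Theorem~\ref{main} is proved. \qed

\section{The case of a local ring}\label{localsection}

We prove Corollary~\ref{local}. The ring $A$ is henselian along $p$. With $\pp$ running through the minimal primes of $pA$, we have
\begin{equation}\label{components}
\dim_p(K)=\max_\pp\big(\operatorname{ht}(\pp)+\dim_p\kappa(\pp)\big),\qquad
\dim(A)=\max_\pp\big(\operatorname{ht}(\pp)+\dim(A/\pp)\big).
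\end{equation}
In characteristic zero the first equality is \eqref{divisor}. In characteristic $p$ both are trivial.

\subsection{Proof of (i) and (ii)}
The inequalities in (i) follow from \eqref{components}, Proposition~\ref{lowerbound}, and $r\le\dim_p\le r+1$. If $\dim(A/pA)\le1$, each $A/\pp$ is the field $k$ or is covered by Lemma~\ref{dimone}, and \eqref{components} gives the equality. For (ii), apply the equal characteristic case of \eqref{GO} to each $A/\pp$ and use \eqref{components}.

\subsection{Proof of (iii)}
Suppose that \eqref{GO} holds. For each $\pp$, catenarity and \eqref{components} give
$$r(\kappa(\pp))\le\dim_p\kappa(\pp)\le\dim(A)-\operatorname{ht}(\pp)+r(k)=\dim(A/\pp)+r(k).$$
By Lemma~\ref{Ffinite}, the Frobenius of $A/\pp$ is finite. The module $A/pA$ has a finite filtration whose graded pieces are quotients of the rings $A/\pp$. So its Frobenius is finite too, and $A/pA$ is excellent. The converse is (ii).

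\subsection{Proof of (iv)}
Let $k=\overline\FF_p$ and $W=W(k)$. Choose $N-2$ elements $w_i\in W[[x]]$ (countably many if $N=\infty$) whose reductions $\bar w_i$ are algebraically independent over $k(x)$. Inside $W[[x]][1/x]$, put
$$B=W[x,x^{-1},(w_i)]\cap W[[x]].$$
By algebraic independence, the kernel of $B\to k[[x]]$ is $pB$. The image is $k[x,x^{-1},(\bar w_i)]\cap k[[x]]$: lift an element of this ring, and subtract the polar part of the lift. The localization of the image at $(x)$ is the discrete valuation ring $V=k(x,(\bar w_i))\cap k[[x]]$.

The $p$-adic completion of $B_{(p,x)}$ has no $p$-torsion and reduces to $V$ modulo $p$. It is therefore a noetherian regular local ring of dimension two. Let $A$ be its henselization. The fraction field of $A/pA$ is separable algebraic over $k(x,(\bar w_i))$, so it has $p$-rank $N-1$. Thus $\rho(A)=N$, and (i) gives $\cd_p(K)=N$. \qed

\section{Appendix: cycle classes of points on a disc}\label{appendix}

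Let $C$ be an algebraically closed field of characteristic different from $p$, complete for a nontrivial non-archimedean absolute value. Let $V$ be a smooth Hausdorff analytic curve over $C$. For $a\in V(C)$, the boundary of the Kummer class of a local coordinate at $a$ is an element of $\HH^2_{\{a\}}(V,\mu_p)$, independent of the coordinate. It gives a class $[a]\in\HH^2_c(V,\mu_p)$ and, for any sheaf $F$, a map $F_a(-1)\to\HH^2_c(V,F)$. If $a$ is a simple zero of $f$, this map is the one induced by $\gamma_f$.

When $p$ is invertible in the residue field, the following result is a consequence of the theory of the trace map \cite[\S6.2]{Ber}. In residue characteristic $p$, the class $[a]$ depends on $a$, and we use approximation.

\begin{prp}\label{runge}
Let $\DD$ be the open unit disc over $C$, and let $\Sigma\subset\DD(C)$ be dense for the metric topology. For every sheaf $F$ on $\DD$, the map
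$$\bigoplus_{a\in\Sigma}F_a(-1)\to\HH^2_c(\DD,F)$$
is surjective.
\end{prp}

\subsection{}
Both sides are right exact in $F$ and commute with direct sums (\ref{berk}). A smooth analytic curve is locally isomorphic to an open subset of a connected smooth projective curve \cite[3.6.1]{Ber}. So we may assume that $F=j_!\mu_p$, where $j:V\to\DD$ is étale and $V$ is a nonempty open subset of the analytification $\mathscr X$ of such a curve. We must show that the classes $[b]$, for $b\in j^{-1}(\Sigma)$, generate $\HH^2_c(V,\mu_p)$.

Each $b\in V(C)$ has a neighbourhood mapped isomorphically by $j$ onto an open disc. Let $z$ be a coordinate on it. If $b'$ is close enough to $b$, then $(z-z(b'))/(z-z(b))$ is a $p$-th power outside a closed subdisc, so $[b']=[b]$. Since $\Sigma$ is dense, it now suffices to show that the classes of \emph{all} points of $V(C)$ generate $\HH^2_c(V,\mu_p)$.

\subsection{}
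Let $Z$ be the compact set $\mathscr X-V$. There is an exact sequence \cite[4.3.5, 5.2.6]{Ber}
$$\varinjlim_{O\supset Z}\HH^1(O,\mu_p)\xrightarrow{\ \partial\ }\HH^2_c(V,\mu_p)\to\HH^2(\mathscr X,\mu_p),$$
where $O$ runs through the open neighbourhoods of $Z$. By comparison with the algebraic curve \cite[6.1.1]{Ber}, the last group is generated by the class of any point. So it remains to treat $\partial\tau$ for $\tau\in\HH^1(O,\mu_p)$.

Choose a neighbourhood $Z'\subset O$ of $Z$, different from $\mathscr X$, that is a finite union of strictly affinoid domains. By the theorems of Fresnel and Matignon \cite{FM}, $Z'$ is affinoid, and the rational functions on $\mathscr X$ without poles on $Z'$ are dense in $\OO(Z')$.

By Kummer theory, $\tau|_{Z'}$ is defined by a divisor $D$ on $Z'$ and a meromorphic function $h$ on $Z'$ with divisor $pD$. The $\OO(Z')$-module $h\,\OO(Z')=\Gamma(Z',\OO(-pD))$ is generated by finitely many rational functions $g_i$, because $Z'$ lies in an affine Zariski open subset of $\mathscr X$. Write $h=\sum a_ig_i$ with $a_i\in\OO(Z')$, and approximate the $a_i$ by rational functions. We obtain a rational function $h'$ such that $h'/h$ is holomorphic on $Z'$ and $|h'/h-1|<|p|^2$ there. So $h'/h$ is the $p$-th power of a unit on $Z'$.

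On $\mathscr X$, the divisor of $h'$ is thus $pD+\sum n_b\,b$, where the points $b$ lie outside $Z'$, hence in $V$. The pair $(D,h')$ defines a $\mu_p$-torsor on the complement of these points. It agrees with $\tau$ near $Z$, and with the Kummer torsor of $h'$ near each $b$. Consequently $\partial\tau=\pm\sum n_b[b]$. \qed

\begin{thebibliography}{SGA4}

\bibitem[Ber]{Ber} V. Berkovich, \emph{Étale cohomology for non-Archimedean analytic spaces}, Publ. Math. IHÉS 78 (1993), 5--161.

\bibitem[CRT]{CRT} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[FM]{FM} J. Fresnel and M. Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps valué complet ultramétrique}, Ann. Mat. Pura Appl. 145 (1986).

\bibitem[Fuj]{Fuj} K. Fujiwara, \emph{Theory of tubular neighborhood in étale topology}, Duke Math. J. 80 (1995).

\bibitem[Gab]{Gab} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).

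\bibitem[GO]{GO} O. Gabber and F. Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. 174 (2008), 47--80. Section numbers refer to the 2007 version, arXiv:0706.0671.

\bibitem[GZ]{GZ} O. Gabber and B. Zavyalov, \emph{Algebraization techniques and rigid-analytic Artin--Grothendieck vanishing}, arXiv:2402.08741.

\bibitem[Hub]{Hub} R. Huber, \emph{Étale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[ILM]{ILM} D. Izquierdo, G. Lucchini Arteche and G. Manzano Flores, \emph{On the cohomological dimension of Henselian valued fields}, arXiv:2610.37961.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents}, Astérisque 363--364 (2014).

\bibitem[Kat]{Kat} K. Katô, \emph{Galois cohomology of complete discrete valuation fields}, in Algebraic $K$-theory II, Lecture Notes in Math. 967, Springer, 1982.

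\bibitem[Ku1]{Ku1} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969).

\bibitem[Ku2]{Ku2} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. 98 (1976).

\bibitem[Li]{Li} G. Li, \emph{A counterexample to Bhatt--Lurie's cohomological dimension conjecture}, arXiv:2606.05260.

\bibitem[Mat]{Mat} A. Mathew, \emph{On $K(1)$-local $\mathrm{TR}$}, arXiv:2005.08744.

\bibitem[Ser]{Ser} J-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math. 5, Springer, 1994.

\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Théorie des topos et cohomologie étale des schémas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

\end{thebibliography}

\end{document}
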